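\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Convergence to forced waves in a time-periodic shifting environment with arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bounded solutions of
\[
u_t=u_{xx}+f(t,x-ct,u),\quad t>0,\ x\in\R,
\]
with nonnegative compactly supported initial values, where $f$ is periodic in $t$ and vanishes at $u=0$. No KPP, monotonicity or nondegeneracy condition is imposed. We prove that every limit profile in the moving frame is a forced time periodic wave, and that the solution converges to a single such wave whenever the environment is unfavorable at one end. For smooth $f=f(t,u)$, every such solution converges to a time periodic solution. This extends the theorem of Du and Matano to periodic equations and removes the nondegeneracy condition of Ding and Matano. The main tool is a substitute for the phase plane: some time periodic solution takes any prescribed value and slope at a given point.
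\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{main}
\begin{cases}
u_t=u_{xx}+f(t,x-ct,u),\quad t>0,\ x\in\R,\\
u(0,\cdot)=\phi,
\end{cases}
\end{equation}
where $c\in\R$ and $\phi\not\equiv0$ is nonnegative, continuous and compactly supported. Here $u$ is the density of a population whose habitat is displaced by climate change \cite{BDNZ,LBSF,PL}, or of a pathogen that follows an invading host \cite{FLW}. The dependence on $t$ accounts for the seasons. A typical example is $f=u[r(t,\xi)+\beta u-u^2]$, which has an Allee effect when $\beta>0$.

Our standing assumption is the following.
\begin{enumerate}
\item[(F1)] $f:\R\times\R\times\R_+\to\R$ is locally H\"older continuous and $T$-periodic in $t$, and $f(t,\xi,0)=0$. For each $M>0$, $f$ is Lipschitz continuous in $u\in[0,M]$, uniformly in $(t,\xi)$.
\end{enumerate}
One of our results also requires the environment to be unfavorable at $+\infty$.
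\begin{enumerate}
\item[(F2)] There are $\epsilon_0>0$ and a continuous $T$-periodic function $a$ with $\int_0^Ta(t)dt<0$ such that, for each $M>0$ and all sufficiently large $\xi$, the function $u\mapsto f(t,\xi,u)-a(t)u$ is nonpositive on $[0,M]$ and non-increasing on $[0,\epsilon_0]$.
\end{enumerate}
Only bounded solutions are considered. Every solution is bounded if $f\le0$ for large $u$.

In the moving frame, $v(t,x):=u(t,x+ct)$ solves the time periodic equation
\begin{equation}\label{frame}
v_t=v_{xx}+cv_x+f(t,x,v).
\end{equation}
A \emph{forced wave} is a bounded nonnegative $T$-periodic solution of \eqref{frame} on $\R^2$. We include $0$ among the forced waves; all others are positive. The question behind this paper is whether the population always settles into a forced wave, whatever its growth law.

The answer is known in the KPP case. Bounded habitats were treated by Berestycki, Diekmann, Nagelkerke and Zegeling \cite{BDNZ} and by Berestycki and Rossi \cite{BR1,BR2}, and unbounded ones in \cite{BF,FLW,LBSF}. Our starting point is the work of Fang, Peng and Zhao \cite{FPZ}. They took $f=ug$ with $g$ periodic in $t$, non-increasing in both $\xi$ and $u$, favorable at $-\infty$ and unfavorable at $+\infty$. They found a speed $c^*$ such that a unique forced front exists exactly when $c<c^*$, and proved that it attracts the solutions when $|c|<c^*$. Their arguments rest on subhomogeneity. For later developments we refer to \cite{JW} and the survey \cite{LWY}.

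Without subhomogeneity there can be many forced waves, stable and unstable, and the outcome depends on $\phi$. For time independent $f$, Bouhours and Nadin \cite{BN} used a weighted energy to treat bounded habitats, and Bouhours and Giletti \cite{BG} treated monostable growth in a half-line habitat. A time periodic equation has in general neither an energy nor a phase plane.

This difficulty is already present in a homogeneous environment. Du and Matano \cite{DM} proved that, for $f=f(u)$, every bounded solution with compactly supported initial value converges to a steady state; see also \cite{MP}. For periodic equations on bounded intervals, convergence is due to Chen and Matano \cite{CM} and to Brunovsk\'y, Pol\'a\v{c}ik and Sandstede \cite{BPS}. On the line, Feireisl and Pol\'a\v{c}ik \cite{FP} treated localized solutions when $0$ is linearly stable. Ding and Matano \cite{DiM} studied general $f=f(t,u)$. They showed that the limit set is either one periodic solution or consists of periodic solutions and heteroclinic connections among them. They obtained convergence under a nondegeneracy condition on the equation $u'=f(t,u)$.

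Let $\omega$ be the set of all limits of $v(\cdot+nT,\cdot)$ along sequences of integers $n\to\infty$, in the topology of locally uniform convergence on $\R^2$. Our first result needs no assumption on the shape of the environment.

\begin{theorem}\label{ThQ}
Assume {\rm(F1)}, and let $u$ be a bounded solution of \eqref{main}. Then $\omega$ is a nonempty, compact and connected set of forced waves.
\end{theorem}

The second result answers the question above.

\begin{theorem}\label{ThC}
Assume {\rm(F1)} and {\rm(F2)}, and let $u$ be a bounded solution of \eqref{main}. Then there is a forced wave $U$ with $U(t,+\infty)=0$ such that
\[
\lim_{t\to\infty}\ \sup_{x\ge ct-L}|u(t,x)-U(t,x-ct)|=0,\quad\forall L\in\R.
\]
If the analogue of {\rm(F2)} also holds at $-\infty$, then the convergence is uniform in $x\in\R$.
\end{theorem}

The third result is the periodic counterpart of the theorem of Du and Matano.

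\begin{theorem}\label{ThH}
Let $f=f(t,u)$ satisfy {\rm(F1)}, with $f_u$ locally Lipschitz continuous, and let $u$ be a bounded solution of \eqref{main}. Then there is a $T$-periodic solution $U$ of $U_t=U_{xx}+f(t,U)$ such that $u(t,x)-U(t,x)\to0$ as $t\to\infty$, locally uniformly in $x$. Either $U$ is independent of $x$, or it is symmetric and strictly decreasing about some point.
\end{theorem}

In biological terms, a population either disappears from the vicinity of the habitat edge or keeps pace with it, in a profile that repeats every year. Repeated collapse and recovery, multi-year cycles and endless drifting between profiles are all impossible. This holds for every speed $c$, every kind of density dependence and every landscape behind the edge.

Condition (F2) follows from the hypotheses of \cite{FPZ}, with $a=g(\cdot,\xi_0,0)$ and $\xi_0$ large. At this level of generality, Theorem \ref{ThC} appears to be new even for time independent $f$. The theorems do not say which forced wave is selected, and they do not describe fronts that move away from the edge. Some restriction on $\phi$ is necessary, since bounded solutions of the heat equation need not converge.

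Other models can be put in the form \eqref{main}. A periodically fluctuating shifting speed can be absorbed into $f$, as observed in \cite{FPZ}, and a seasonal diffusion rate is removed by a change of time. If a climate shifts with speed $c\ne0$ across a landscape of spatial period $\ell$, the reaction term $h(x,x-ct,u)$ corresponds to $f(t,\xi,u)=h(\xi+ct,\xi,u)$, with $T=\ell/|c|$.

For autonomous equations, a well-known strategy is to compare a limit profile with the steady state that has the same value and slope at one point, and to count intersections \cite{DM,MP,Po}. For periodic equations the spatial initial value problem is ill-posed. Our main observation is that a periodic solution nevertheless exists if the value and the slope are prescribed at one instant only. We obtain it from a fixed point theorem, after separating the time average from the oscillating part, a splitting familiar from spatial dynamics \cite{Ki}. This gives Theorem \ref{ThQ}. It then remains to exclude a continuum of limits. We do so by a Borel--Cantelli argument in Theorem \ref{ThC}, and by an approximate conservation law for the tails in Theorem \ref{ThH}.

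Section 2 collects the linear tools. Theorems \ref{ThQ}, \ref{ThC} and \ref{ThH} are proved in sections 3, 4 and 5, respectively. Section 6 applies Theorem \ref{ThC} to an epidemic model with a general incidence function.

\section{Preliminaries}

Fix $M>\sup v$, and let $\Lambda\ge1$ be a Lipschitz constant of $f$ in $u\in[0,M]$. By parabolic estimates, $\omega$ is nonempty and compact, its elements are entire solutions of \eqref{frame}, and the convergence that defines it holds in $C^1_{loc}$. Moreover, $\omega$ is invariant under time shifts by $\pm T$.

Put $\cL w:=w_t-w_{xx}-cw_x$. For a $T$-periodic function $h(t,x)$ we write
\[
\bar h(x):=\frac1T\int_0^Th(t,x)dt,\qquad \tilde h:=h-\bar h,\qquad |h|_*(x):=\sup_t|h(t,x)|.
\]
The difference of two bounded nonnegative solutions of \eqref{frame} satisfies an equation
\begin{equation}\label{lin}
\cL w=b(t,x)w,\qquad b\in L^\infty.
\end{equation}
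If $W$ is a positive $T$-periodic solution of \eqref{lin} for $x>x_0-1$, then the Harnack inequality and periodicity give
\begin{equation}\label{harnack}
W(t,x)\le e^{C_1(1+|x-y|)}W(s,y),\quad t,s\in\R,\ x,y\ge x_0,
\end{equation}
where $C_1>0$ depends only on $T$, $c$ and a bound for $|b|$. The same is true for $W_t=W_{xx}+(BW)_x$ with $B$ bounded \cite{AS}.

A zero of $w(t,\cdot)$ is \emph{multiple} if $w_x$ also vanishes there, and \emph{simple} otherwise. We use the following results of Angenent \cite{An}. Let $w$ solve \eqref{lin} on an interval, with at most exponential growth in $x$, and suppose that $w$ does not vanish at the finite endpoints. After the initial time, the zeros of $w(t,\cdot)$ are isolated unless $w(t,\cdot)\equiv0$. Their number is non-increasing in $t$. When finite, it drops strictly across each time at which there is a multiple zero.

\begin{lemma}\label{zero}
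Let $J$ be an open interval. Let $w\in C([0,\infty)\times\bar J)$ solve \eqref{lin} for $t>0$, with $|w|\le Ce^{C|x|}$. Suppose that $w$ never vanishes at a finite end of $J$. Suppose also that for each infinite end there is $X\in J$ such that $w(0,X)\neq0$ and $w(0,\cdot)$ does not change sign between $X$ and that end. Then the following hold.
\begin{enumerate}
\item[(i)] For all large $t$, the function $w(t,\cdot)$ has a constant finite number of zeros. They are simple and lie on disjoint continuous curves.
\item[(ii)] Suppose that $t_k\to\infty$ and that $w(\cdot+t_k,\cdot)$ converges in $C^1_{loc}$ to a solution $W$ of an equation \eqref{lin}. Then, for each $t$, either $W(t,\cdot)\equiv0$ in $J$, or $W(t,\cdot)$ has finitely many zeros in $J$, all simple.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $t>0$ we have $w(t,X)\ne0$, so by the maximum principle $w(t,\cdot)$ has no zero beyond $X$. Thus the number of zeros is finite for $t>0$. It can drop only finitely many times, and (i) follows from the implicit function theorem. A $C^1$ limit of functions with only simple zeros, if it solves \eqref{lin}, at each time either vanishes identically or has only simple zeros \cite[Lemma 2.6]{DM}. Simple zeros persist under $C^1$ perturbations, so their number is finite. This proves (ii).
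\end{proof}

\begin{lemma}\label{compare}
Let $V$ be a positive forced wave. Then Lemma \ref{zero} applies to $w=v-V$ with $J=\R$. If $U\in\omega$ is $T$-periodic and $U\not\equiv V$, then all zeros of $U-V$ are simple, and they form finitely many disjoint continuous $T$-periodic curves $x=\zeta_i(t)$.
\end{lemma}

\begin{proof}
Outside the support of $\phi$ we have $w(0,\cdot)<0$, which gives the first assertion. If $U(t,\cdot)\equiv V(t,\cdot)$ for one $t$, then $U\equiv V$ by uniqueness and periodicity. Hence Lemma \ref{zero}(ii) shows that $U-V$ has finitely many zeros at each time, all simple. Their number is non-increasing and periodic in $t$, so it is constant. The implicit function theorem gives the curves.
\end{proof}

The next lemma says that $\cL$ is invertible on periodic functions with zero average.

\begin{lemma}\label{K}
There are a nonnegative $k\in L^1(\R)$ and a linear operator $\cK$ with the following property. If $h$ is bounded and $T$-periodic with $\bar h=0$, then $\cK h$ is a $T$-periodic weak solution of $\cL w=h$ with zero average. The functions $\cK h$ and $\partial_x\cK h$ are continuous, and
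\begin{equation}\label{Kest}
|\cK h|_*+|\partial_x\cK h|_*\le k*|h|_*.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma(t,x)=(4\pi t)^{-1/2}e^{-(x+ct)^2/4t}$ for $t>0$, and $\Gamma=0$ for $t\le0$. Let $\chi(t)$ be smooth, with $\chi=1$ for $t\le1$ and $\chi=0$ for $t\ge2$. Define
\[
\Gamma_1:=\chi\Gamma,\qquad\Gamma_2:=\partial_t^3[(1-\chi)\Gamma].
\]
For $t>0$ we have $\Gamma_t=(\partial_x^2+c\partial_x)\Gamma$ and $\|\partial_x^j\Gamma(t,\cdot)\|_{L^1}\le C_jt^{-j/2}$. Hence $\Gamma_1$, $\Gamma_2$ and their $x$-derivatives belong to $L^1(\R^2)$. Since $\bar h=0$, there is a unique $T$-periodic $H$ with $\partial_t^3H=h$ and $\bar H=0$, and $|H|_*\le T^3|h|_*$. Set
\[
\cK h:=\Gamma_1*h+\Gamma_2*H,
\]
with convolutions on $\R^2$. This function is periodic, has zero average and satisfies \eqref{Kest} for some $k\in L^1(\R)$. Finally, $\cL\Gamma_1=\delta_0+\chi'\Gamma$ and $\cL\Gamma_2=-\partial_t^3(\chi'\Gamma)$, where $\delta_0$ is the Dirac mass at the origin. Therefore $\cL\cK h=h$.
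\end{proof}

\section{Periodicity of the limit profiles}

In this section we derive Theorem \ref{ThQ} from two lemmas. The first replaces the existence theorem for ordinary differential equations.

\begin{lemma}\label{exist}
{\sc (Existence)} Let $F:\R^3\to\R$ be bounded, locally H\"older continuous and $T$-periodic in its first variable. For any $A,B\in\R$, the equation $\cL V=F(t,x,V)$ has a $T$-periodic classical solution on $\R^2$ such that
\[
V(0,0)=A,\qquad V_x(0,0)=B,\qquad \tilde V\in L^\infty(\R^2),\qquad |V|\le Ce^{C|x|}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of continuous $T$-periodic functions $h$ on $\R^2$ with $|h|\le\sup|F|$. It is closed and convex in the Fr\'echet space $C(\R^2)$. For $h\in\mathcal C$, put $V[h]:=\cK\tilde h+p(x)$, where
\[
p''+cp'=-\bar h,\qquad p(0)=A-\cK\tilde h(0,0),\qquad p'(0)=B-\partial_x\cK\tilde h(0,0).
\]
Then $V[h]$ is $T$-periodic, satisfies $\cL V[h]=h$, and has the required value and slope at $(0,0)$. Its oscillating part $\cK\tilde h$ is bounded, and $|V[h]|\le Ce^{C|x|}$, both uniformly in $h$.

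By \eqref{Kest} and dominated convergence, $h\mapsto V[h]$ is continuous from $\mathcal C$ to $C(\R^2)$. By interior H\"older estimates, its range is relatively compact. The Schauder--Tychonoff theorem therefore gives $h\in\mathcal C$ with $h=F(\cdot,\cdot,V[h])$. By parabolic regularity, $V=V[h]$ is a classical solution.
\end{proof}

Such a solution may change sign, and we must prevent it from bringing in infinitely many intersections from infinity. To this end we choose
\begin{equation}\label{F}
F(t,x,s):=\begin{cases}f(t,x,\min\{s,M\}),&s\ge0,\\ \min\{-s,1\},&s<0.\end{cases}
\end{equation}
This function is bounded, is Lipschitz in $s$ with constant $\Lambda$, and vanishes at $s=0$. In particular, $V$ itself solves an equation \eqref{lin}.

\begin{lemma}\label{sign}
{\sc (Sign)} Let $V$ be given by Lemma \ref{exist}, with $F$ as in \eqref{F} and $A>0$. Then either $V(0,x)\ge0$ for all $x\ge0$, or there is $\ell>0$ such that $V(t,\ell)<0$ for all $t\in\R$. The corresponding statement holds for $x\le0$.
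\end{lemma}

\begin{proof}
Suppose that $V(0,x_1)<0$ for some $x_1>0$. Let $\Pi:=\{t\le0\}$, and let $D$ be the connected component of $\{V<0\}\cap\Pi$ that contains $(0,x_1)$.

Assume first that $m:=\sup_D(-V)$ is finite. Then $w=-V$ satisfies $\cL w\le-\kappa w$ in $D$, with $\kappa=1/\max\{1,m\}$, and $w=0$ on the boundary of $D$ relative to $\Pi$. The maximum principle in $D\cap\{t\ge-\tau\}$ gives $w(0,x_1)\le me^{-\kappa\tau}$ for every $\tau>0$, which is impossible.

Hence $D$ contains a point $(t_2,\ell)$ at which $V<-2\|\tilde V\|_\infty$. It follows that $V(t,\ell)<0$ for all $t$. In particular $(0,\ell)\in D$, and $\ell\neq0$ because $A>0$.

If $\ell<0$, an arc in $D$ joins $(0,\ell)$ to $(0,x_1)$, and it separates $(0,0)$ from infinity in $\Pi$. The component $D'$ of $\{V>0\}\cap\Pi$ that contains $(0,0)$ is then bounded, and $V=0$ on its boundary relative to $\Pi$. The maximum principle gives $V\le0$ in $D'$, a contradiction. Thus $\ell>0$. The proof for $x\le0$ is the same.
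\end{proof}

\noindent{\it Proof of Theorem \ref{ThQ}.} Let $U\in\omega$. We show that
\begin{equation}\label{per}
U(t+T,\cdot)=U(t,\cdot),\quad t\ge0.
\end{equation}
If $U(0,0)=0$, then $U(0,\cdot)\equiv0$ by the strong maximum principle, and \eqref{per} is clear.

Otherwise, let $V$ be given by Lemma \ref{exist}, with $F$ as in \eqref{F}, $A=U(0,0)$ and $B=U_x(0,0)$. Let $\ell_+>0$ be a point where $V<0$ at all times, if there is one, and let $\ell_+=+\infty$ if there is none. Define $\ell_-\in[-\infty,0)$ in the same way, and put $J=(\ell_-,\ell_+)$.

Since $0\le v\le M$, the function $w=v-V$ solves an equation \eqref{lin}. It is positive at any finite end of $J$. If $\ell_+=+\infty$, then $V(0,\cdot)\ge0$ on $[0,\infty)$ by Lemma \ref{sign}, and the zeros of $V(0,\cdot)$ are isolated. So there is $X$ to the right of the support of $\phi$ such that $w(0,X)<0$ and $w(0,\cdot)\le0$ on $[X,\infty)$. The same applies if $\ell_-=-\infty$. Thus $w$ satisfies the hypotheses of Lemma \ref{zero}.

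Because $V$ is $T$-periodic, $U-V$ is a limit of $w(\cdot+n_kT,\cdot)$. It has a multiple zero at $(0,0)$, so $U(0,\cdot)\equiv V(0,\cdot)$ in $J$. Since $U\ge0$, the interval $J$ has no finite end. Hence $U=V$ for $t\ge0$ by uniqueness, and \eqref{per} follows.

Applying \eqref{per} to $U(\cdot-nT,\cdot)\in\omega$ for all $n\in\N$, we see that $U$ is a forced wave. Consequently $v(\cdot+(n+1)T,\cdot)-v(\cdot+nT,\cdot)\to0$ locally uniformly, which implies that the compact set $\omega$ is connected. \qed

\section{Convergence to a forced wave}

In this section we assume (F2) and prove Theorem \ref{ThC}. Put $\delta:=-\frac1T\int_0^Ta(t)dt>0$, and enlarge $\Lambda$ so that $|a|\le\Lambda$.

\begin{lemma}\label{decay}
{\sc (Decay)} There are $C,\kappa>0$ such that $v(t,x)\le Ce^{-\kappa x}$ for $t\ge0$ and $x\in\R$.
\end{lemma}

\begin{proof}
For some $\xi_0$ we have $\cL v\le a(t)v$ when $x\ge\xi_0$. Choose $\kappa>0$ with $\kappa^2+|c|\kappa\le\delta$. Then $C\exp\big(\int_0^t[a(s)+\delta]ds-\kappa x\big)$ is a periodic super-solution of this linear equation. For large $C$ it dominates $v$ at $t=0$ and at $x=\xi_0$, and hence for all $x\ge\xi_0$. For $x\le\xi_0$ we use $v\le M$.
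\end{proof}

Moving the origin to the right, we may assume that $v\le\epsilon_0$ and that the properties in (F2) hold for $x\ge0$. Then the difference $w$ of any two members of $\{v\}\cup\omega$ solves \eqref{lin} with
\begin{equation}\label{b}
|w|\le M,\qquad |b|\le\Lambda,\qquad b(t,x)\le a(t)\quad\text{for }x\ge0.
\end{equation}

\begin{lemma}\label{order}
{\sc (Ordering)} There is $X>0$ such that, for any distinct $U,V\in\omega$, the function $U-V$ has no zero in $\R\times[X,\infty)$.
\end{lemma}

\begin{proof}
Put $\gamma=1+|c|+2\Lambda$ and $X=\gamma T+1$. We may assume that $U$ and $V$ are both positive. Suppose that $W=U-V$ has a zero $(t_1,x_1)$ with $x_1\ge X$. By Lemma \ref{compare}, the largest zero $\zeta(t)$ of $W(t,\cdot)$ is continuous and $T$-periodic, and $\zeta(t_1)\ge X$. We may assume that $W>0$ for $x>\zeta(t)$. Let $m:=\sup_{x>\zeta(t_1)}W(t_1,x)>0$ and
\[
W^+(t,x):=m\,e^{\int_{t_1}^ta(s)ds}\min\big\{1,\ e^{x-X+\gamma(t-t_1)}\big\},\quad t_1\le t\le t_1+T.
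\]
By \eqref{b}, the second branch of the minimum is a super-solution of \eqref{lin} everywhere. The first branch is active only where $x\ge1$, and it is a super-solution there. Since $W^+(t_1,x)=m$ for $x\ge X$, the comparison principle gives $W\le W^+$ for $x>\zeta(t)$. At $t=t_1+T$, periodicity yields $m\le me^{-\delta T}$, a contradiction.
\end{proof}

Moving the origin once more, we may assume that the elements of $\omega$ are strictly ordered on $\R\times[-1,\infty)$. Property \eqref{b} is preserved. By Theorem \ref{ThQ}, we can write
\[
\omega=\{U^A:\ A_-\le A\le A_+\},\qquad U^A(0,0)=A,
\]
and \eqref{harnack} gives
\begin{equation}\label{sep}
|A-A'|\le e^{C_1(1+R)}|U^A(0,R)-U^{A'}(0,R)|,\quad R\ge0.
\end{equation}

\noindent{\it Proof of Theorem \ref{ThC}.} By Lemma \ref{decay}, it suffices to show that $A_-=A_+$. Assume that $A_-<A_+$. The idea is that each oscillation of $v$ pushes a new zero of $v-U^A$ into the unfavorable region, and that for almost every $A$ these zeros do not come back.

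Let $I$ be the closed middle third of $[A_-,A_+]$. Since $U^{A_-}$ and $U^{A_+}$ belong to $\omega$, and $\omega$ is strictly ordered at $x=0$, there is an increasing sequence $s_j\in T\N$ with $s_j\ge2j$ such that
\begin{equation}\label{alt}
(-1)^j\big[v(t,0)-U^A(t,0)\big]>0,\quad s_j-j\le t\le s_j,\ A\in I.
\end{equation}
Put $\theta=C_1+1$, and for integers $n\ge s_j/T$ let
\[
R_{j,n}:=\frac{\delta}{\theta}\,(nT-s_j+j).
\]

\medskip
\noindent{\it Claim 1. There is $C_2>0$ with the following property. Let $A\in I$, $j\ge1$ and $t^*>s_j$. Suppose that $w=v-U^A$ vanishes on a continuous curve $x=\zeta(t)\ge0$, $s_j-j\le t\le t^*$, with $\zeta(t^*)=0$. Then, for $n=\lceil t^*/T\rceil$,}
\begin{equation}\label{small}
|v(nT,R_{j,n})-U^A(0,R_{j,n})|\le C_2e^{-\theta R_{j,n}}.
\end{equation}

We first show how the claim implies the theorem. Let $B_{j,n}$ be the set of $A\in I$ for which \eqref{small} holds, and let $B_j:=\bigcup_{n\ge s_j/T}B_{j,n}$. By \eqref{sep}, the diameter of $B_{j,n}$ is at most $2C_2e^{C_1}e^{-R_{j,n}}$. Summing over $n$, we find that $B_j$ has measure at most $Ce^{-\delta j/\theta}$. By the Borel--Cantelli lemma, some $A\in I$ belongs to only finitely many $B_j$. Fix this $A$, and let $w=v-U^A$.

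Since $A>0$, Lemmas \ref{compare} and \ref{zero} show that, for large $t$, the zeros of $w$ are simple and lie on a fixed finite number of disjoint continuous curves. Let $N_j$ be the number of positive zeros of $w(s_j,\cdot)$, with $j$ large. The sign of $w$ to the right of all the curves does not depend on $t$, so \eqref{alt} gives $N_{j+1}\ne N_j$.

Suppose that $N_{j+1}<N_j$. Then one of the curves satisfies $\zeta(s_j)>0>\zeta(s_{j+1})$. By \eqref{alt}, $\zeta>0$ on $[s_j-j,s_j]$. Claim 1, applied at the first time $t^*>s_j$ with $\zeta(t^*)=0$, gives $A\in B_j$. This is false for large $j$. Hence $N_{j+1}>N_j$ for all large $j$, which is impossible because there are only finitely many curves.

It remains to prove Claim 1. By \eqref{b} and the maximum principle in $\{x>\zeta(t)\}$,
\[
\sup_{x\ge0}|w(t^*,x)|\le m:=M\exp\int_{s_j-j}^{t^*}a(s)ds\le Ce^{-\delta(nT-s_j+j)}=Ce^{-\theta R_{j,n}},
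\]
where $C$ depends only on $M$, $a$ and $T$. Hence $|w(t^*,x)|\le m+Me^{-\theta x}$ for all $x\in\R$. A second comparison, on the whole line, gives
\[
|w(t^*+\tau,x)|\le e^{\Lambda\tau}\big(m+Me^{(\theta^2+|c|\theta)\tau-\theta x}\big),\quad\tau\ge0.
\]
Taking $\tau=nT-t^*\le T$ and $x=R_{j,n}$, we obtain \eqref{small}.

Thus $\omega$ is a single forced wave. If the analogue of (F2) holds at $-\infty$, the proof of Lemma \ref{decay} also applies at that end, and the convergence is uniform on $\R$. \qed

\section{Homogeneous environments}

In this section we prove Theorem \ref{ThH}. We take $c=0$, so that $v=u$, and fix $L$ such that $\phi$ is supported in $(-L,L)$. Reflections and translations in $x$ now map forced waves to forced waves. We call a solution \emph{flat} if it is independent of $x$.

The first lemma follows the reflection argument of \cite{DM,DiM}.

\begin{lemma}\label{sym}
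{\sc (Symmetry)} After a translation, every $U\in\omega$ is even in $x$, and either $U$ is flat or $U_x<0$ for $x>0$. Moreover, $U$ is determined by $U(0,0)$.
\end{lemma}

\begin{proof}
For $\lambda\ge L$, the comparison principle gives $u(t,x)\le u(t,2\lambda-x)$ when $x\ge\lambda$. Hence $u_x\le0$ for $x\ge L$, and similarly $u_x\ge0$ for $x\le-L$. Each $U\in\omega$ inherits these inequalities, so $U(0,\cdot)$ has a critical point.

Suppose that $U>0$ and $U_x(t_0,\lambda)=0$. Then $U(t,x)-U(t,2\lambda-x)$ has a multiple zero, so it vanishes identically by Lemma \ref{compare}. If $U$ is symmetric about two different points, then it is periodic in $x$, and therefore flat. Otherwise it has a single center $\lambda$, and $U_x<0$ for $x>\lambda$.

Suppose that two non-flat elements of $\omega$ have different centers. Choose $\lambda$ strictly between them and different from the midpoint of the convex hull of the support of $\phi$. Then Lemma \ref{zero} applies to $u(t,x)-u(t,2\lambda-x)$ on $\R$. However, $u_x(t,\lambda)$ changes sign at arbitrarily large times, and each zero of it gives a multiple zero of this difference. This contradicts Lemma \ref{zero}(i). So the centers coincide, and we translate the common center to $0$.

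Finally, if $U,V\in\omega$ and $U(0,0)=V(0,0)>0$, then $U-V$ has a multiple zero. Hence $U\equiv V$ by Lemma \ref{compare}.
\end{proof}

We adjust $L$ to this translation. By Theorem \ref{ThQ}, $\omega=\{U^m:m_-\le m\le m_+\}$, where $U^m(0,0)=m$. Since $\omega$ is compact, $U^m$ depends continuously on $m$.

\begin{lemma}\label{barrier}
{\sc (Barriers)} Suppose that $m_-<m\le m_+$. Then $U^m$ is not flat, and for all sufficiently large $h$,
\begin{equation}\label{bar}
u(t,x)\le U^m(t,x-h),\quad t\ge0,\ x\ge h.
\end{equation}
\end{lemma}

\begin{proof}
The maximum of $u(nT,\cdot)$ is attained in $[-L,L]$, so its lower limit as $n\to\infty$ is $m_-$. Let $\beta$ be a $T$-periodic solution of $\beta'=f(t,\beta)$ with $\beta(0)>m_-$. Then $u(nT,\cdot)\le\beta(0)$ for some $n$, and hence for all later $n$. Thus
\begin{equation}\label{gap}
\beta(0)>m_-\quad\Longrightarrow\quad\beta(0)\ge m_+.
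\end{equation}
In particular, $U^m$ is not flat for $m_-<m<m_+$.

Suppose that $U^{m_+}$ is flat, and fix $n$ with $\max u(nT,\cdot)<m_+$. As $m'\uparrow m_+$, we have $U^{m'}(0,\cdot)\to m_+$ locally uniformly. Moreover, $U^{m'}(0,x)\ge m'e^{-C_1(1+|x|)}$ by \eqref{harnack}, whereas $u(nT,\cdot)$ has Gaussian decay. Hence $u(nT,\cdot)\le U^{m'}(0,\cdot)$ for some $m'<m_+$. This gives $m_+\le m'$, a contradiction.

Now fix $m\in(m_-,m_+]$. For each $U\in\omega$, the limit $\beta=U(\cdot,+\infty)$ is a periodic solution of $\beta'=f(t,\beta)$, and $\beta(0)<m_+$ by what we have just proved. By \eqref{gap}, $\beta(0)\le m_-<m$. It follows that $\beta(t)<U^m(t,0)$ for all $t$, since otherwise $\beta\ge U^m$ would hold at one time, and hence at all times.

The set $\omega$ is compact and its elements are non-increasing for $x\ge0$. So there is $h_0\ge L$ such that $U(t,h_0)<U^m(t,0)$ for all $U\in\omega$ and all $t$. Therefore, for some $t_1$,
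\[
u(t,h)\le u(t,h_0)<U^m(t,0),\quad t\ge t_1,\ h\ge h_0.
\]
For large $h$, we also have $u(t,h)<U^m(t,0)$ on $[0,t_1]$. Since $\phi=0$ on $[h,\infty)$, the comparison principle on this half-line gives \eqref{bar}.
\end{proof}

By \eqref{bar}, the tails of the waves $U^m$, $m>m_-$, stay within bounded shifts of one another. For an autonomous equation, conservation of energy would force them to coincide. The next two lemmas replace that argument.

\begin{lemma}\label{slope}
{\sc (Logarithmic slope)} Let $G$ be a forced wave with $\psi:=-G_x>0$ for $x>0$, and put $y:=\psi_x/\psi$. Then $y$ is bounded for $x\ge1$, and
\begin{equation}\label{inty}
\sup_{X\ge1}\int_1^X\max_ty(t,x)\,dx<\infty.
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi$ solves $\psi_t=\psi_{xx}+b\psi$ with $b=f_u(t,G)$. By the Harnack inequality and interior estimates, $y$ is bounded for $x\ge1$, and $|\psi|_*\le C\psi(0,\cdot)\in L^1(1,\infty)$.

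\medskip
\noindent{\it Claim 2. There is $\nu\ge0$ such that $y\to-\nu$ as $x\to+\infty$, uniformly in $t$.}
\medskip

Assume the claim for the moment. If $\nu>0$, then \eqref{inty} is clear, so let $\nu=0$. The function $y$ satisfies
\[
y_t=y_{xx}+(y^2)_x+b_x,\qquad |b_x|\le C\psi.
\]
Let $k$ be as in Lemma \ref{K}, and fix $\epsilon>0$ with $4\epsilon\|k\|_{L^1}<1$. Choose $X_0\ge1$ such that $|y|\le\epsilon$ for $x\ge X_0$. Let $\chi(x)\in[0,1]$ be smooth, with $\chi=0$ for $x\le X_0$ and $\chi=1$ for $x\ge X_0+1$. Put $z:=\chi\tilde y$ and $e:=\chi\,(y^2-\overline{y^2})$, both extended by zero. Then
\[
z_t-z_{xx}=e_x+g,\qquad g:=\chi\tilde b_x-2\chi'\tilde y_x-\chi''\tilde y-\chi'(y^2-\overline{y^2}).
\]
The functions $z$, $e$ and $g$ are bounded, periodic and have zero average. Moreover, $|g|_*\in L^1(\R)$ and $|e|_*\le4\epsilon|z|_*$. Bounded entire solutions of the heat equation are constant, so $z=\partial_x\cK e+\cK g$. By \eqref{Kest},
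\[
|z|_*\le4\epsilon\,k*|z|_*+k*|g|_*.
\]
Since $|z|_*$ is bounded and $4\epsilon\|k\|_{L^1}<1$, iteration shows that $|z|_*\in L^1(\R)$. Hence $|\tilde y|_*\in L^1(1,\infty)$. On the other hand,
\[
\int_1^X\bar y\,dx=\overline{\ln\psi}(X)-\overline{\ln\psi}(1)
\]
is bounded above, because $\psi$ is bounded. This proves \eqref{inty}.

We now prove Claim 2. As $x\to+\infty$, $b$ converges uniformly to a periodic function $b_\infty(t)$. Let $b_0$ be its average, and let $P(t)=\exp\int_0^t[b_\infty(s)-b_0]ds$. Along any sequence $x_n\to+\infty$, a subsequence of $\psi(t,x+x_n)/[P(t)\psi(0,x_n)]$ converges locally uniformly, together with its $x$-derivative, to a positive $T$-periodic solution of $\Psi_t=\Psi_{xx}+b_0\Psi$ on $\R^2$.

Since $\bar\Psi>0$ and $\bar\Psi''+b_0\bar\Psi=0$, we have $b_0=-\nu^2$ with $\nu\ge0$, and $\bar\Psi=A_1e^{\nu x}+A_2e^{-\nu x}$ with $A_1,A_2\ge0$. The $j$th Fourier coefficient $\Psi_j(x)$ of $\Psi$ satisfies
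\[
|\Psi_j|\le\bar\Psi,\qquad\Psi_j''=(\nu^2+2\pi\mathrm{i}j/T)\Psi_j.
\]
For $j\neq0$ the characteristic roots have real parts of modulus greater than $\nu$, so $\Psi_j\equiv0$. Thus $\Psi=\bar\Psi$, which proves the claim when $\nu=0$. When $\nu>0$, the average $p$ of $\psi/P$ satisfies $p''=(\nu^2+o(1))p$ and is integrable. So $p$ is convex and non-increasing for large $x$. This forces $A_1=0$, and the claim follows.
\end{proof}

\begin{lemma}\label{rigid}
{\sc (Rigidity)} Let $G_1$ and $G_2$ be as in Lemma \ref{slope}. Suppose that, for some $h>0$,
\[
G_1(t,x)\le G_2(t,x-h),\qquad G_2(t,x)\le G_1(t,x-h),\qquad t\in\R,\ x\ge h.
\]
Then $G_1(t,x)-G_2(t,x+\eta)$ has a multiple zero for some $\eta\in\R$.
\end{lemma}

\begin{proof}
Let $\psi_i$ and $y_i$ correspond to $G_i$. For $x\ge h+1$, there is a unique $Y(t,x)\in[x-h,x+h]$ such that
\begin{equation}\label{Y}
G_1(t,x)=G_2(t,Y(t,x)).
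\end{equation}
The function $Y$ is $T$-periodic, and $\theta:=Y_x=\psi_1(t,x)/\psi_2(t,Y)$ is positive. It suffices to show that $\theta=1$ somewhere. Suppose not. Exchanging $G_1$ and $G_2$ if necessary, we may assume that $q:=\theta-1>0$ everywhere.

Differentiating \eqref{Y} and using the equations for $G_1$ and $G_2$, we obtain
\begin{equation}\label{Yeq}
Y_t=\theta_x+y_2(t,Y)(\theta^2-1),\qquad y_1=y_2(t,Y)\theta+\frac{\theta_x}{\theta}.
\end{equation}
The second identity gives $|(\ln\theta)_x|\le C(1+\theta)$, while $\int_x^{x+1}\theta\le1+2h$. Hence $\theta$ is bounded. The first identity then shows that $q_t=q_{xx}+(Bq)_x$, with the bounded coefficient $B=(\theta+1)y_2(t,Y)$. By the Harnack inequality, $|q|_*\le Cq(0,\cdot)$ for $x\ge h+2$. Since $Y-x$ is bounded, it follows that
\begin{equation}\label{qint}
|q|_*\in L^1(h+2,\infty).
\end{equation}

Put $\sigma:=1-1/\theta$, so that $0<\sigma\le q$. Eliminating $y_2$ from \eqref{Yeq} gives
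\[
Y_t=\sigma_x+y_1(2+q)\sigma.
\]
The left-hand side has zero average. Therefore
\[
\bar\sigma'\ge-\Big(2\max_ty_1+C|q|_*\Big)\bar\sigma.
\]
By \eqref{inty} and \eqref{qint}, $\bar\sigma$ is bounded below by a positive constant on $[h+2,\infty)$. As $\bar\sigma\le|q|_*$, this contradicts \eqref{qint}.
\end{proof}

\noindent{\it Proof of Theorem \ref{ThH}.} By Lemma \ref{sym}, it suffices to show that $m_-=m_+$. Otherwise, choose $m_-<m_1<m_2\le m_+$ and put $G_i=U^{m_i}$. Letting $t\to\infty$ in \eqref{bar} along suitable sequences, we see that $G_1$ and $G_2$ satisfy the hypotheses of Lemma \ref{rigid}. So $G_1-G_2(\cdot,\cdot+\eta)$ has a multiple zero for some $\eta$. By Lemma \ref{compare}, it vanishes identically. Comparing the maxima at $t=0$, we get $m_1=m_2$, a contradiction. \qed

\section{An application}

We return to the epidemic model of \cite{FPZ}, with the mass action term replaced by a general incidence function $H$:
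\begin{equation}\label{SIS}
\begin{cases}
S_t=S_{xx}+B(t,N)N-H(t,S,I)-\mu(t,N)S+\gamma(t)I,\\
I_t=I_{xx}+H(t,S,I)-\mu(t,N)I-\gamma(t)I.
\end{cases}
\end{equation}
Here $S$ and $I$ are the densities of susceptible and infectious hosts, and $N=S+I$. The birth, death and recovery rates are $B$, $\mu$ and $\gamma$. We assume the following.
\begin{enumerate}
\item[(A1)] $B$, $\mu$ and $\gamma$ are nonnegative, of class $C^1$ and $T$-periodic in $t$, and $\int_0^T[\mu(t,0)+\gamma(t)]dt>0$.
\item[(A2)] $H$ is of class $C^1$ and $T$-periodic in $t$, and $H(t,0,I)=H(t,S,0)=0$.
\end{enumerate}
This includes $H=\beta(t)SI^p$ with $p>1$, for which the pathogen has an Allee effect and the KPP theory does not apply.

The total population satisfies $N_t=N_{xx}+N[B(t,N)-\mu(t,N)]$. Let $n(t,x-ct)$ be a bounded positive $T$-periodic traveling wave of this equation, with $n(t,+\infty)=0$ uniformly in $t$. It need not be monotone.

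\begin{theorem}\label{ThSIS}
Assume {\rm(A1)} and {\rm(A2)}. Let $(S,I)$ solve \eqref{SIS} with continuous nonnegative initial values such that $S(0,\cdot)+I(0,\cdot)=n(0,\cdot)$ and $I(0,\cdot)\not\equiv0$ has compact support. Then there is a $T$-periodic traveling wave $(n-W,W)$ of \eqref{SIS} with speed $c$, where either $W\equiv0$ or $W>0$, such that
\[
\lim_{t\to\infty}\ \sup_{x\ge ct-L}\big|(S,I)(t,x)-(n-W,W)(t,x-ct)\big|=0,\quad\forall L\in\R.
\]
\end{theorem}

\begin{proof}
Define
\[
f(t,\xi,I):=H\big(t,(n(t,\xi)-I)_+,I\big)-\big[\mu(t,n(t,\xi))+\gamma(t)\big]I.
\]
This function satisfies (F1), and $n(t,x-ct)$ is a super-solution of \eqref{main}. So the solution $I$ of \eqref{main} with the given initial value satisfies $0\le I\le n$. By uniqueness, $(n-I,I)$ is the solution of \eqref{SIS}.

By (A2), $H_S$ and $H_I$ vanish at $S=I=0$. The first term of $f$ is zero for $I\ge n(t,\xi)$, and $n(t,+\infty)=0$. Hence its Lipschitz constant in $I\in\R_+$ tends to zero as $\xi\to+\infty$. Thus (F2) holds with $a=-\mu(\cdot,0)-\gamma+\epsilon$ for small $\epsilon>0$, and Theorem \ref{ThC} applies.
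\end{proof}

Whatever the transmission law, a localized outbreak is therefore either left behind by the host invasion, or travels with it as a single seasonal wave.

\end{document}
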